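\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\def\mtt{m_T^{\ell\nu\gamma}}

\begin{document}

\title{\large\bf The Bottom of the Radiation Valley:\\ Optimal Searches for $W\gamma$ Resonances at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The radiation amplitude zero leaves a dip, the Radiation Valley, in the Standard Model background to $W(\ell\nu)\gamma$ resonances. Capdevilla, Harnik and Martin found that a cut around this dip is worth a factor of $2$--$3$ in luminosity. We derive the largest sensitivity that the lepton and photon kinematics allow, at tree level and for a resonance much heavier than the $W$. We also give an explicit ten-bin analysis based on the shape of the valley, the boost of the event and the $W$ helicity. In a calculation where the valley cut is worth a factor of $1.6$--$2.8$, depending on the resonance, this analysis is worth $4.0$--$5.5$ if the boost identifies the quark direction in $75\%$ of events. It is worth $3.4$--$4.8$ with no assumption on the quark direction. Upper bounds show that a re-optimized valley cut and the selection of the CMS leptonic search both fall short of it, and the advantage persists when the zero is partly filled in. The results are analytic, apply to background-dominated searches, and include no detector simulation.
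\end{abstract}

\section{Introduction}

A charged particle $X$ decaying to $W\gamma$ appears in theories with quirks~\cite{quirk} or new strong dynamics~\cite{strong}. It has been sought at the LHC with both leptonic~\cite{ATLAS8,CMS} and hadronic~\cite{CMShad} $W$ decays. The irreducible Standard Model (SM) background is unusual, because the tree amplitude for $u\bar d\to W^+\gamma$ vanishes at one scattering angle. This Radiation Amplitude Zero (RAZ) was found in Refs.~\cite{RAZ} and explained in Refs.~\cite{fact}. In proton collisions it survives as a dip in the rapidity difference $\Delta y=y_\gamma-y_\ell$~\cite{BEL}.

Capdevilla, Harnik and Martin (CHM)~\cite{CHM} named this dip the Radiation Valley (RV) and turned it into a search strategy. Their best analysis keeps a window such as $|\Delta y|<1.2$ in bins of the cluster transverse mass $\mtt$, and is equivalent to $2$--$3$ times more luminosity. The later CMS search~\cite{CMS} fits a purely transverse mass for events with a central photon. We know of no work that improves on the RV strategy or determines how much sensitivity it leaves unused. Here we do both.

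Our ingredients are known. Weighting events by their signal-to-background ratio is the method of optimal observables~\cite{opt}. The boost of an event is a standard tag for the quark direction~\cite{boost}, and it has been used to sharpen radiation zeros~\cite{signed}. The dominance of one $W$ helicity in the SM has long been recognized~\cite{BBS,BEL}. Decay angles have been used to probe anomalous couplings~\cite{EFT}, and ATLAS has measured them together with the dip and the boost asymmetry~\cite{ATLAS26}. Zeros of another kind, caused by interference with heavy new states, are studied in Ref.~\cite{CMR}. What is new here is the solution of the resonance search problem with all of this information included, together with bounds on the existing strategies that allow a direct comparison.

Section~\ref{sec:raz} derives the background in terms of measured quantities, and Section~\ref{sec:models} does the same for the signals of CHM. Section~\ref{sec:results} contains the optimal sensitivity, the explicit analysis and the comparisons. We conclude in Section~\ref{sec:conc}.

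\section{The Radiation Amplitude Zero for a Boosted $W$}\label{sec:raz}

We start at parton level with $u(p_1)\bar d(p_2)\to\ell^+\nu\,\gamma(k)$ and an on-shell $W$. The tree amplitude is a charge factor times the amplitude for abelian emission from the quark line~\cite{fact,DKS}. Summed over photon helicities,
\begin{equation}
\sum|\mathcal M|^2\propto
\left(\frac{Q_u\,p_2\!\cdot\! k+Q_d\,p_1\!\cdot\! k}{(p_1+p_2)\!\cdot\! k}\right)^{2}
\frac{(p_1\!\cdot\! p_\ell)^2+(p_2\!\cdot\! p_\nu)^2}{(p_1\!\cdot\! k)(p_2\!\cdot\! k)} .
\label{eq:ME}
\end{equation}
Let $M$ be the $W\gamma$ mass and $c=\cos\theta$, where $\theta$ is the angle between the $u$ quark and the photon in the partonic frame. Since $p_{1,2}\cdot k\propto1\mp c$, the charge factor is $(1+3c)/6$, which displays the RAZ.

For $M\gg m_W$ the decay is collinear, with $p_\ell=zp_W$ and $p_\nu=(1-z)p_W$. The phase space is flat in $x=2z-1$, the cosine of the lepton's helicity angle. Using $p_{1,2}\cdot p_W\propto1\pm c$, Eq.~\eqref{eq:ME} gives
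\begin{equation}
\frac{d\hat\sigma}{dc\,dx}\propto\frac{(1+3c)^2}{1-c^2}\left[(1+c)^2(1+x)^2+(1-c)^2(1-x)^2\right].
\label{eq:parton}
\end{equation}
The two terms come from $W^+$ helicities $+1$ and $-1$, and their sum is $2[(1+c^2)(1+x^2)+4cx]$. Neither azimuthal angle appears. By CP, the same formula holds for $W^-$ with $\theta$ measured from the $\bar u$.

At proton level we orient the axis using the rapidity $Y$ of the $W\gamma$ system. In the collinear limit no neutrino reconstruction is needed:
\begin{equation}
Y=\frac{y_\gamma+y_\ell}{2},\qquad
c=Q_\ell\sgn(Y)\tanh\frac{\Delta y}{2},\qquad
x=\frac{2p_T^\ell}{p_T^\gamma}-1,\qquad
M=2p_T^\gamma\cosh\frac{\Delta y}{2}.
\label{eq:obs}
\end{equation}
This $c$ equals the partonic one when the quark, rather than the antiquark, moves along the boost. Otherwise it has the opposite sign. We write the probability of the first case as $(1+D)/2$, where the dilution $D$ depends on $|Y|$ and on the lepton charge $Q_\ell$.

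Define the transverse and longitudinal decay distributions
\begin{equation}
f_T(x)=\tfrac38(1+x^2),\qquad f_0(x)=\tfrac34(1-x^2).
\end{equation}
Averaging Eq.~\eqref{eq:parton} over the two orientations gives the background density
\begin{gather}
b(c,x)=\beta(c)\left[f_T(x)+\tfrac34P(c)\,x\right],\label{eq:b}\\
\beta=\frac{(1+\kappa+6Dc+9c^2)(1+c^2)}{1-c^2},\qquad
\beta P=\frac{12c^2+2Dc\,(1+9c^2)}{1-c^2}.\label{eq:beta}
\end{gather}
At tree level $\kappa=0$, and we take this value unless stated otherwise. A positive $\kappa$ adds a forward-peaked background that has no zero, and will be used to test the effect of washout.

A window in $|\Delta y|$ misses three features of this density:
\begin{itemize}
\item The valley is steep. At $D=0$, $\beta$ grows by a factor of $6.5$ between $\Delta y=0$ and $|\Delta y|=1.2$.
\item Its depth depends on the boost, since $1+6Dc+9c^2=(3c+D)^2+1-D^2$. A symmetric window is blind to $D$.
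\item Its walls are polarized, even if the quark direction is unknown. At $D=0$ we have $P=12c^2/[(1+9c^2)(1+c^2)]$, which reaches $3/4$ at $c^2=1/3$. There, seven of every eight $W$ bosons have the helicity that gives a hard lepton. This happens because the zero is off center: a charge factor even in $c$ would give $P=0$ at $D=0$.
\end{itemize}

We assume a jet veto, as CHM do. At next-to-leading logarithmic accuracy and leading power in the veto scale, the vetoed cross section is the Born one times a factor independent of $c$ and $x$, with parton distributions evaluated at the veto scale~\cite{BFNR}. The large veto logarithms therefore change $D$ and the normalization but preserve the form of Eq.~\eqref{eq:b}.

\section{Models for $W\gamma$ Resonances}\label{sec:models}

We use the four models of CHM. For $m_X\gg m_W$, each has a normalized density $s(c,x)=h(c)f(x)$ fixed by angular momentum.

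\begin{itemize}
\item Scalars (squirk bound states and the scalar triplet): The decay is isotropic and the $W$ has the helicity of the photon. The two signs are equally likely by parity, so
\begin{equation}
h=\tfrac12,\qquad f=f_T .
\end{equation}
\item Vector triplet $c_W$: The operator $V^{a\,\nu}_{\mu}W^{a\,\alpha}_{\nu}B_\alpha^{\ \mu}$ is a product of three field strengths, so it produces a $W$ and a photon of equal helicity. The quarks create the resonance with one unit of spin along the beam. Hence $h\propto|d^1_{1,0}|^2$, and
\begin{equation}
h=\tfrac34(1-c^2),\qquad f=f_T .
\end{equation}
\item Vector triplet $c_h$: The operator $V^a_\mu B^{\mu\nu}H^\dagger t^a\overleftrightarrow{D}_\nu H$ produces a longitudinal $W$ and either photon helicity. Hence $h\propto|d^1_{1,1}|^2+|d^1_{1,-1}|^2$, and
\begin{equation}
h=\tfrac38(1+c^2),\qquad f=f_0 .
\end{equation}
\end{itemize}

Each $h$ is even, so the signals do not depend on $D$. In each model the photon helicity fixes the $W$ helicity, so there is no azimuthal interference. For a given lepton charge, $(M,|Y|,c,x)$ therefore contain all the kinematic information that separates signal from background.

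\section{Results}\label{sec:results}

All strategies are compared in one setting. Let $u=\ln(M/m_X)$. Near the peak we take the expected event numbers to be
\begin{equation}
dS=N_S\,g(u)\,du\;d\pi(Y)\;s\,dc\,dx,\qquad
dB=N_B\,e^{-nu}\,du\;d\pi(Y)\;b\,dc\,dx .
\label{eq:model}
\end{equation}
The line shape $g$ is arbitrary and includes width and resolution. We assume that it is independent of the angles, and that the resolution rescales all mass variables alike. The slope $n$ receives $2$ from the partonic cross section and the rest from the parton luminosity. We allow $2\le n\le6$ and use $n=4$ where one value is needed. The normalized rapidity distribution $\pi$ is arbitrary. Interference is neglected, and no cuts are imposed other than those stated.

Like CHM, we measure significance by $S/\sqrt B$. For events weighted by a function $w$, this becomes
\begin{equation}
Z^2=\frac{\left(\int w\,dS\right)^2}{\int w^2\,dB}\equiv K\,Q,\qquad
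K=\frac{N_S^2}{N_B}\int g^2e^{nu}\,du .
\label{eq:Z}
\end{equation}
Cuts, binned fits with $Z^2=\sum_jS_j^2/B_j$, and fits to a classifier output are all special cases. The factor $K$ is common to all analyses and proportional to luminosity. A ratio of two values of $Q$ is therefore an equivalent luminosity factor.

\medskip\noindent{\it The optimal analysis -- }
By the Cauchy--Schwarz inequality, $Z^2\le\int(dS/dB)\,dS$, with equality for $w\propto dS/dB$~\cite{opt}. The right side is the Fisher information for a weak signal, so a likelihood fit does no better in this regime. It requires the integral
\begin{equation}
F(P)=\int_{-1}^1\frac{f(x)^2\,dx}{f_T(x)+\frac34Px}.
\end{equation}
Let $q=1+2Px+x^2$. On $[-1,1]$ we have $\int dx/q=\pi/(2\sqrt{1-P^2})$ and $\int(x+P)\,dx/q=\artanh P$. Writing $x^2=q-1-2Px$ gives
\begin{equation}
J(P)\equiv\int_{-1}^1\frac{x^2\,dx}{q}=2-2P\artanh P+\frac{\pi\,(2P^2-1)}{2\sqrt{1-P^2}} .
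\end{equation}
Since $(1+x^2)^2=(q-2Px)^2$ and $(1-x^2)^2=(1+x^2)^2-4x^2$, the results for $f=f_T$ and $f=f_0$ are
\begin{equation}
F_T=1+\tfrac32P^2J,\qquad F_0=4-6(1-P^2)J .
\label{eq:F}
\end{equation}
The largest attainable sensitivity is thus
\begin{equation}
Q_{\max}=\int d\pi(Y)\,I\big(D(Y)\big),\qquad
I(D)=\int_{-1}^1dc\;\frac{h(c)^2}{\beta(c)}\,F\big(P(c)\big).
\label{eq:opt}
\end{equation}

The factor $F\ge1$ is the gain from the $W$ helicity. The gain from the boost has no upper limit at tree level. As $D\to1$, $1/\beta$ becomes a narrow Lorentzian at $c=-1/3$, and
\begin{equation}
I(D)\ \ge\ \int\frac{h^2}{\beta}\,dc\ \simeq\ \frac{4\pi}{15}\,\frac{h(1/3)^2}{\sqrt{1-D^2}} .
\end{equation}

\medskip\noindent{\it A ten-bin analysis -- }
We now construct an analysis whose sensitivity is elementary to evaluate. It uses only the sign of $Y$. Because $b$ is linear in $D$, the parton distributions then enter only through the mean dilution of the background, which we also call $D$. The signal need not share the rapidity distribution of the background, so squirks are covered too.

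Divide $|c|<5/6$, that is $|\Delta y|<2.4$, into ten bins of width $1/6$. Label them $i\pm$, with $i=1,\dots,5$ counting outward and $\pm$ the sign of $c$. Let $S_i$, $B_{i\pm}$ and $B_{i\pm}P_{i\pm}$ be the integrals of $h$, $\beta$ and $\beta P$ over a bin. From Eq.~\eqref{eq:beta},
\begin{equation}
B_{i\pm}=E_i+\kappa H_i\pm D\,O_i,\qquad B_{i\pm}P_{i\pm}=U_i\pm D\,V_i .
\end{equation}
The coefficients, listed in Table~\ref{tab:bins}, are the increments across $(i-1)/6<c<i/6$ of
\begin{gather}
E=20\artanh c-19c-3c^3,\qquad H=2\artanh c-c,\qquad U=12(\artanh c-c),\notag\\
O=-6\ln(1-c^2)-3c^2,\qquad V=-10\ln(1-c^2)-9c^2 .
\end{gather}
Give an event in bin $i\pm$ the weight $g(u)e^{nu}\,w_{i\pm}(x)$, where
\begin{equation}
w_{i\pm}(x)=\frac{S_i\,f(x)}{B_{i\pm}\left[f_T(x)+\frac34P_{i\pm}x\right]} .
\label{eq:w}
\end{equation}
In each bin, both $\int w_{i\pm}s$ and $\int w_{i\pm}^2b$ equal $S_i^2F(P_{i\pm})/B_{i\pm}$. This analysis therefore achieves exactly
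\begin{equation}
Q=I_{10}(D)=\sum_{i=1}^5\sum_\pm\frac{S_i^2}{B_{i\pm}}\,F(P_{i\pm}).
\label{eq:I10}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc|cc}
$i$&$E_i$&$H_i$&$O_i$&$U_i$&$V_i$&$864\,S_i$ ($c_W$)&$1728\,S_i$ ($c_h$)\\\hline
1&0.18417&0.16981&0.08569&0.01883&0.03171&107&109\\
2&0.30286&0.19001&0.28767&0.14005&0.14612&101&115\\
3&0.62410&0.23880&0.60273&0.43279&0.44899&89&127\\
4&1.42770&0.34416&1.21729&1.06495&1.25105&71&145\\
5&3.87068&0.62179&2.83702&2.73074&3.72837&47&169
\end{tabular}
\caption{\small Bin integrals. For scalars $S_i=1/12$.}\label{tab:bins}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|cccc}
$i$&$B_{i-}$&$P_{i-}$&$F_T$&$F_0$&$B_{i+}$&$P_{i+}$&$F_T$&$F_0$\\\hline
1&0.1413&0.021&1.000&1.425&0.2270&0.153&1.015&1.435\\
2&0.1590&0.421&1.134&1.511&0.4467&0.477&1.181&1.540\\
3&0.3227&0.645&1.416&1.668&0.9255&0.710&1.574&1.743\\
4&0.8191&0.537&1.245&1.576&2.0363&0.830&2.129&1.963\\
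5&2.4522&0.353&1.090&1.484&5.2892&0.869&2.481&2.074
\end{tabular}
\caption{\small The inputs to Eq.~\eqref{eq:I10} for $D=0.5$ and $\kappa=0$.}\label{tab:work}
\end{table}

Each term of $I_{10}$ is an integral over $x$ of a fixed nonnegative function divided by a positive linear function of $D$, so $I_{10}$ is convex. It is also even in $D$, and hence increases with $|D|$. The value at $D=0$ is attained for any parton distributions, since its weights are even in $c$. By convexity, binning the sample in $|Y|$ as well can only improve on Eq.~\eqref{eq:I10}.

We take $D=0.5$, a correct tag in $75\%$ of events, as a reference. This is an input, not a prediction. For comparison, Ref.~\cite{Acc} finds that in TeV-scale neutral Drell--Yan production at $13$~TeV the tag is correct more than $70\%$ of the time overall, and more than $80\%$ of the time for $|Y|\ge0.8$. Table~\ref{tab:work} shows the evaluation at $D=0.5$, and Table~\ref{tab:Q} collects the results.

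\medskip\noindent{\it The valley cut -- }
A window $|c|<c_0$ followed by an optimal fit in $M$ has
\begin{equation}
Q_{\rm win}(c_0)=\frac{\mathcal S^2}{\mathcal B},\qquad
\mathcal S=\int_{-c_0}^{c_0}h\,dc,\qquad \mathcal B=2\left[E(c_0)+\kappa H(c_0)\right].
\label{eq:win}
\end{equation}
The cut $|\Delta y|<1.2$ corresponds to $c_0=\tanh0.6=0.5370$, where $E=1.3314$ and $H=0.6630$. To find the best window, note that $(\mathcal S\mathcal B'-2\mathcal S'\mathcal B)/c_0$ is a series in $c_0^2$ whose only negative coefficient is the first, for all three signals and $0\le\kappa\le1$. So $Q_{\rm win}$ has a single maximum. For $\kappa=0$ it lies at $c_0\simeq0.41$, $0.36$ and $0.47$. Here and below, triples refer to the scalar, $c_W$ and $c_h$ signals in that order.

We represent a search with no valley cut by $Q_0=Q_{\rm win}(5/6)$. This effective acceptance reproduces the scalar efficiency of $0.72$ that CHM quote for a Collins--Soper window of length $1.2$. The cut $|\Delta y|<1.2$ is then worth
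\begin{equation}
Q_{\rm win}/Q_0=2.0,\quad2.8,\quad1.6 .
\label{eq:old}
\end{equation}
CHM find about $2$ for scalars, up to $3$ for $c_W$, and the smallest improvement for $c_h$. The agreement is only a rough check, since a sharp edge is a crude model of the acceptance. In the same normalization the ten-bin analysis is worth
\begin{equation}
\boxed{\;I_{10}/Q_0=4.0,\ \ 5.5,\ \ 4.1\quad(D=0.5),\qquad
I_{10}/Q_0=3.4,\ \ 4.8,\ \ 3.5\quad(D=0).\;}
\label{eq:main}
\end{equation}
The ratios to Eq.~\eqref{eq:old} do not depend on $Q_0$. At $D=0.5$ they are $1.98$, $1.99$ and $2.60$.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
Analysis&Scalar&$c_W$&$c_h$\\\hline
No valley cut, $Q_0$&0.0542&0.0720&0.0462\\
$|\Delta y|<1.2$, fit in $M$&0.1083&0.1991&0.0732\\
Best $|\Delta y|$ window, fit in $M$&0.1175&0.2393&0.0746\\
Any $|\Delta y|$ window, fit in $\mtt$, $n=4$ (upper bound)&0.1230&0.2473&0.0802\\\hline
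Ten bins, $D=0$&0.1855&0.3434&0.1627\\
Ten bins, $D=0.5$&{\bf 0.2146}&{\bf 0.3954}&{\bf 0.1906}\\
Ten bins, $D=0.6$&0.2322&0.4268&0.2078\\
Ten bins, $D=0.9$&0.410&0.740&0.390\\
Ten bins, $D=0.5$, $x$ not used ($F\to1$)&0.1840&0.3503&0.1238\\\hline
$\kappa=1/2$: best $|\Delta y|$ window, fit in $M$&0.0896&0.1783&0.0586\\
$\kappa=1/2$: ten bins, $D=0.5$&0.1426&0.2596&0.1333\\
$\kappa=1$: best $|\Delta y|$ window, fit in $M$&0.0732&0.1433&0.0490\\
$\kappa=1$: ten bins, $D=0.5$&0.1090&0.1967&0.1046
\end{tabular}
\caption{\small The sensitivity $Q$ of Eq.~\eqref{eq:Z}. Ratios within a column are equivalent luminosity factors. All entries follow from the closed formulas in the text.}\label{tab:Q}
\end{table}

\medskip\noindent{\it The role of the transverse mass -- }
CHM obtain their best results with $\mtt$ rather than $M$, so we must bound that option too. Consider any mass variable $\rho M$, with $\rho$ a function of $c$ and $x$. A fit to it after a cut $\mathcal R$, however finely binned, uses a weight $\psi(u+\ln\rho)$ on $\mathcal R$. Let $\|\psi\|^2=\int\psi(t)^2e^{-nt}dt$. At fixed angles, a shift of $u$ and the Cauchy--Schwarz inequality give
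\[
\int\psi(u+\ln\rho)^2e^{-nu}du=\rho^n\|\psi\|^2,\qquad
\left|\int g(u)\,\psi(u+\ln\rho)\,du\right|\le\rho^{n/2}\|\psi\|\left(\int g^2e^{nu}du\right)^{1/2}.
\]
Inserting these in Eq.~\eqref{eq:Z}, we find
\begin{equation}
Q\le\frac{\left(\int_{\mathcal R}s\,\rho^{n/2}\right)^2}{\int_{\mathcal R}b\,\rho^{n}},
\label{eq:rho}
\end{equation}
with measure $d\pi\,dc\,dx$. At best, a transverse mass acts as the fixed angular weight $\rho^{n/2}$.

For the cluster transverse mass, $m_{\ell\gamma}^2=zM^2$ and $|\mathbf p_T^\ell+\mathbf p_T^\gamma|=p_T^\nu=\frac12(1-z)M\sin\theta$. The definition $\mtt=[m_{\ell\gamma}^2+(p_T^\nu)^2]^{1/2}+p_T^\nu$ then gives $\rho^2=z+(1-z)\rho\sin\theta$. The positive root increases with $z$ from $\sin\theta$ to $1$. With $r=(1-z)/(1+z)$, the equation can be rewritten as $\rho^2=1-r\,[c^2+(\rho-\sin\theta)^2]$, so
\begin{equation}
1-2(1-\sin\theta)\,r\ \le\ \rho^2\ \le\ 1-c^2r .
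\label{eq:sandwich}
\end{equation}
At fixed $c$, the mean of $r$ is $r_T=15\ln2-10=0.3972$ for $f_T$ and $17-24\ln2=0.3645$ for $f_0$. For the background it is $r_T-r_PP$, with $r_P=9\ln2-6=0.2383$. Since $\rho$ and the window are even in $c$, we may set $D=0$, so that $P\ge0$. Three bounds follow.

\begin{itemize}
\item The window $|\Delta y|<1.2$, for $2\le n\le6$. Inside it the signal has $\langle c^2\rangle=0.096$, $0.088$ and $0.103$, so $\langle\rho^2\rangle_s\le0.966$ in each model. Also $2(1-\sin\theta)\le1.085\,c^2$ there, while $\int_0^{c_0}c^2\beta\,dc=0.1976$ and $\int_0^{c_0}c^2\beta P\,dc=0.1358$. Hence
\[
\langle\rho^2\rangle_b\ge1-1.085\,\frac{0.1976\,r_T-0.1358\,r_P}{1.3314}>0.962 .
\]
Jensen's inequality and $\rho\le1$ give $\langle\rho^{n/2}\rangle_s\le0.966^{\min(n,4)/4}$ and $\langle\rho^n\rangle_b\ge0.962^{n/2}$. The resulting bound in Eq.~\eqref{eq:rho} is largest at $n=6$, where it gives $Q<1.05\,Q_{\rm win}$. At $D=0.5$ the ten-bin analysis thus beats this analysis by more than $1.88$, $1.89$ and $2.47$.

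\item Any window in $|\Delta y|$, for $n=4$. At fixed $c$, the mean of $r$ exceeds $1/3$ for the signal and is below $1/2$ for the background. So $\langle\rho^2\rangle_s\le1-c^2/3$ and $\langle\rho^4\rangle_b\ge\langle\rho^2\rangle_b^2\ge1-c^2$, which gives
\begin{equation}
Q\le\frac{2\left[\int_0^{c_0}h\,(1-c^2/3)\,dc\right]^2}{c_0+\frac{10}{3}c_0^3+\frac95c_0^5}.
\end{equation}
Writing this as $\mathcal S^2/\mathcal B$, the polynomial $(\mathcal S\mathcal B'-2\mathcal S'\mathcal B)/c_0$ increases on $[0,1]$, so the maximum is again unique. It lies at $c_0\simeq0.44$, $0.38$ and $0.54$, and its value is the fourth row of Table~\ref{tab:Q}. The ten-bin analysis exceeds it by factors of $1.7$, $1.6$ and $2.4$ at $D=0.5$, and by $1.5$, $1.4$ and $2.0$ at $D=0$.

\item Any weight built from $M$ and $|\Delta y|$ alone. The optimum is $\int h^2/\beta\,dc$ at $D=0$. By partial fractions, with $\alpha=\arctan3$, this equals
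\begin{equation}
\frac{5\alpha}{24}-\frac{\pi}{32}=0.162,\qquad
\frac{17}{36}+\frac{125\alpha}{216}-\frac{9\pi}{32}=0.311,\qquad
\frac{5\alpha}{54}-\frac1{144}=0.109 .
\end{equation}
For the two transverse signals, the same ceiling holds with $\mtt$ in place of $M$, for every $n$. To see this, apply Eq.~\eqref{eq:rho} at each $|c|$ and use $(\int f_T\rho^{n/2}dx)^2\le\int f_T\rho^ndx\le\int(f_T+\frac34Px)\rho^ndx$. The last step holds because $\rho$ increases with $x$. All three values lie below $I_{10}(0)$, so the new variables are needed.
\end{itemize}

\medskip\noindent{\it The CMS selection -- }
The scalar search of Ref.~\cite{CMS} fits a transverse mass $m_T$ that equals $2p_T^\gamma$ in our limit, so $\rho=\sin\theta$. Its requirement $0.4<p_T^\gamma/m_T<0.55$ is then automatic. Its requirement $|y_\gamma|<1.44$ selects, at fixed $Y$, an interval $c_1<c<c_2$ with $\artanh c_2-\artanh c_1=2.88$. This already uses some boost information.

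We apply that selection to the sample of Eq.~\eqref{eq:model} with $n=4$. Equation~\eqref{eq:rho} and the Cauchy--Schwarz inequality in $Y$ give $Q\le\int d\pi\,C(D(Y))$, where
\begin{equation}
C(D)=\max_{c_2}\frac{\left[\frac12\int_{c_1}^{c_2}(1-c^2)\,dc\right]^2}{\int_{c_1}^{c_2}(1+6Dc+9c^2)(1-c^4)\,dc}.
\end{equation}
Maximizing this elementary function of $c_2$ gives
\begin{center}
\begin{tabular}{c|ccccc}
$D$&0&0.5&0.6&0.9&1\\\hline
$c_2$ at the maximum&0.63&0.42&0.37&0.19&0.10\\
$C(D)$, rounded up&0.097&0.117&0.126&0.179&0.227
\end{tabular}
\end{center}
At the first four points, $I_{10}/C$ lies between $1.8$ and $2.3$.

Like $I_{10}$, the function $C$ is even and convex, and so increases with $|D|$. Monotonicity alone gives $I_{10}/C>1.5$ on $[0,0.5]$, $[0.5,0.6]$ and $[0.9,1]$. On $[0.6,0.9]$, $C$ lies below its chord, while $I_{10}$ lies above the line through its values at $0.5$ and $0.6$. That line reaches $0.285>1.5\times0.179$ at $D=0.9$, so the inequality holds there as well. The ten-bin analysis, performed in slices of $|Y|$, therefore beats this selection by more than a factor of $1.5$, whatever the functions $\pi(Y)$ and $D(Y)$ are.

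\medskip\noindent{\it Washout, thresholds and the background spectrum -- }
Fake photons, radiation from the lepton and hard QCD corrections partly fill the valley. We model them by $\kappa$. The value $\kappa=1/2$ raises the background by $12\%$ in $|\Delta y|<2.4$ and by $25\%$ in $|\Delta y|<1.2$, and $\kappa=1$ doubles these figures. For scale, CHM estimate the $W+$jet background at $8$--$10\%$. From Table~\ref{tab:Q}, the gain over the best window is $1.6$, $1.5$ and $2.3$ at $\kappa=1/2$, and $1.5$, $1.4$ and $2.1$ at $\kappa=1$.

The precise shape of this extra background is not essential. For a fixed weight, $\int w^2\,dB$ can only fall when background is removed. The ten-bin entries for a given $\kappa$ are therefore lower bounds for any known extra background that lies below that term everywhere. At $\kappa=1/2$ they exceed even the window results computed with no extra background.

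Thresholds on the lepton momentum and missing energy remove the ends of the $x$ distribution. At $p_T^\gamma=600$~GeV, thresholds of $30$~GeV correspond to $|x|<x_0=0.9$. Impose this cut on both analyses and renormalize $f_T$ and $f_0$. Symmetrizing the integrand of $F$ in $x$ turns it into $(f^2/f_T)/(1-P^2\xi^2)$, with $\xi=2x/(1+x^2)$. Thus
\begin{align*}
F_T&\ge1+\frac{4(x_0-\arctan x_0)}{x_0+x_0^3/3}\,P^2\ge1+0.585\,P^2,\\
F_0&\ge\frac{(4\arctan x_0-3x_0+x_0^3/3)(x_0+x_0^3/3)}{(x_0-x_0^3/3)^2}>1.255 .
\end{align*}
With Table~\ref{tab:work}, the ratios $1.98$, $1.99$ and $2.60$ quoted below Eq.~\eqref{eq:main} remain above $1.86$, $1.90$ and $2.12$.

Finally, the angular information can replace a fit to the background mass spectrum. Subtract the constant $\sum_{i,\pm}S_i/\sum_{i,\pm}B_{i\pm}$ from the weights in Eq.~\eqref{eq:w}. Their background mean then vanishes at every mass, and substitution in Eq.~\eqref{eq:Z} gives $Q=I_{10}-Q_0$. At $D=0$ this is $0.131$, $0.271$ and $0.116$. These values still exceed the window results in Table~\ref{tab:Q}, which assume a perfectly known background.

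\section{Conclusions}\label{sec:conc}

We have found the optimal sensitivity to a heavy $W(\ell\nu)\gamma$ resonance at tree level, Eq.~\eqref{eq:opt}, and given an explicit analysis that needs only the lepton and photon momenta. With a quark tag that is right three times in four, it raises the luminosity gain from the radiation zero from $1.6$--$2.8$ to $4.0$--$5.5$. Relative to the window $|\Delta y|<1.2$, this lowers the detectable cross section by a further $29$--$38\%$. The analysis stays ahead when that window is re-optimized, when a transverse mass is fitted, and when the quark direction is unknown.

These statements hold within Eq.~\eqref{eq:model}. We have not bounded corrections in $m_W/m_X$, which matter for light resonances and can make a very narrow line shape depend on the angles. Washout has been modeled rather than computed. At the highest masses few background events remain, $S/\sqrt B$ no longer applies, and any background rejection is worth less. We therefore quote no mass reach. Obtaining one requires higher-order predictions and a detector simulation, with the weights of Eq.~\eqref{eq:w} recomputed from the simulated bins.

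\end{document}
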